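\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\rex}{{\rm e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Painlev\'e V for the Pollaczek-Jacobi type weight\\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Dai that
the logarithmic derivative of the Hankel determinant
$$
D_n(t):=\det\left(\int_0^1x^{j+k}\,\rex^{-t/x}x^{\al}(1-x)^{\bt}\,dx\right)_{j,k=0}^{n-1}
$$
satisfies the Jimbo-Miwa-Okamoto $\sigma$-form of Painlev\'e V. In the
variable $1/x$, one integration by parts yields two quadratic identities,
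and the $\sigma$-form is then the formula $(X-Y)^2=(X+Y)^2-4XY$. No ladder
operators, compatibility conditions or $\tau$-function theory are used.

The same identities also give the Painlev\'e V equation which Chen and Dai
found for their auxiliary quantity $R_n$.
\end{abstract}

\section{Introduction}

Szeg\H{o}'s asymptotic theory of orthogonal polynomials on an interval
\cite{s} requires the logarithm of the weight to be integrable against the
arcsine measure. The Pollaczek-Jacobi type weight
\begin{equation}\label{w-def}
w(x):=\rex^{-t/x}x^{\al}(1-x)^{\bt},\qquad x\in(0,1),\quad \al>0,\quad\bt>0,
\end{equation}
fails this test for every $t>0$. Nevertheless its Hankel determinant
$D_n(t)$ has an exact description. Chen and Dai \cite{cd} proved that
\begin{equation}\label{H-def}
H_n(t):=t\frac{d}{dt}\ln D_n(t)
\end{equation}
solves a $\sigma$-form of Painlev\'e V \cite{JM,ok}, equation (\ref{main})
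below. See \cite{ccf} for the scaling limit of $D_n$ and \cite{abksw} for a
recent application to moments of characteristic polynomials.

We know of three routes to this theorem. The original one uses ladder
operators, three compatibility conditions $(S_1)$, $(S_2)$, $(S_2')$ and
four auxiliary sequences, which must then be eliminated. The second
reverses the rows and columns of $D_n$, recognizes a determinant of Kummer
functions, and appeals to Okamoto's $\tau$-function theory as developed by
Forrester and Witte \cite{fw}; see \cite[\S1.3]{abksw}. Thirdly, the
reversed determinant belongs, after an affine change of variable, to a
deformed Laguerre weight, which Chen and McKay \cite{cm} treated by ladder
operators; see also \cite{ml}.

The aim of this paper is a proof that needs only the three-term
recurrence and elementary calculus. We borrow the reversal just mentioned.
The identities (\ref{q0}) and (\ref{q1}) on which the proof rests are also
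known in another normalization: in the ladder operator treatment they are
extracted from $(S_2')$, as in \cite[\S2]{ml}. The last algebraic step is
the one used by Basor and Chen \cite{bc} for a Laguerre weight with a jump.
Integrating by parts against the weight is Freud's method, and Lemma
\ref{factor} is a form of the classical Casorati identity for functions of
the second kind; see Magnus \cite{mag1,mag2} for both. Our contribution is
the short cut between these ingredients. A single integration by parts
evaluates every integral in Lemma \ref{factor}, and the mixed integral comes
out directly in terms of $H_n'$. This makes the ladder operators, their
compatibility conditions and the resulting difference equations unnecessary.

In section 2 we change variable and prove the factorization lemma.

In section 3 we differentiate the orthogonality relations in $t$.

In section 4 we integrate by parts and obtain the $\sigma$-form, Theorem
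\ref{thm-main}. This completes the proof of the main result.

In section 5, which is a supplement, we deduce the Painlev\'e V equation
for the quantity $R_n$ of \cite{cd}. The difference equation in $n$ for
$H_n$, a separate result of \cite{cd}, is not treated here.

\section{Preliminaries}

Throughout, $t>0$ and $\bt>0$, and a prime denotes $d/dt$. For a real
parameter $m$, put
$$
W(z):=z^{-m}(z-1)^{\bt}\rex^{-tz},\qquad
\av{f}:=\int_1^\infty f(z)W(z)\,dz,
$$
and $\Delta_n(t;m):=\det\left(\av{z^{j+k}}\right)_{j,k=0}^{n-1}$.

\begin{lem}\label{reverse}
We have $D_n(t)=\Delta_n(t;2n+\al+\bt)$.
\end{lem}

\begin{proof}
With $m=2n+\al+\bt$, the substitution $x=1/z$ gives
$$
\int_0^1x^{j+k}w(x)\,dx=\av{z^{(n-1-j)+(n-1-k)}}.
$$
Reversing both the rows and the columns does not change a determinant.
\end{proof}

We keep $m$ fixed while the degree varies, and choose its value only at the
end. Let $Q_k(z)=z^k+p_kz^{k-1}+\cdots$ be the monic orthogonal polynomials
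for $W$, and $h_k:=\av{Q_k^2}>0$. We need the following standard facts
\cite{s}, in which $p_0=b_0=0$ and $Q_{-1}=0$:
\begin{gather}
zQ_k=Q_{k+1}+a_kQ_k+b_kQ_{k-1},\qquad a_k=p_k-p_{k+1},\qquad
\Delta_n=\prod_{k=0}^{n-1}h_k,\label{rec}\\
\av{zQ_k^2}=a_kh_k,\qquad
\av{zQ_nQ_{n-1}}=h_n=b_nh_{n-1}\quad(n\ge1).\label{zmom}
\end{gather}

For $c\in\{0,1\}$ define a linear functional on polynomials by
\begin{equation}\label{L-def}
L_c(f):=\gamma_c\av{\frac{f(z)}{z-(1-c)}},\qquad
\gamma_0:=\bt,\quad\gamma_1:=m.
\end{equation}
The integrals converge because $\bt>0$.

\begin{lem}\label{factor}
For $n\ge1$ and $c\in\{0,1\}$,
\begin{equation}\label{fac}
L_c(Q_n^2)\,L_c(Q_{n-1}^2)
=L_c(Q_nQ_{n-1})\left[L_c(Q_nQ_{n-1})-\gamma_ch_{n-1}\right].
\end{equation}
\end{lem}

\begin{proof}
Let $d=1-c$. Then
$$
L_c(Q_jQ_k)-Q_j(d)L_c(Q_k)=\gamma_c\av{\frac{Q_j(z)-Q_j(d)}{z-d}\,Q_k(z)}.
$$
By orthogonality this is $0$ if $j\le k$, and $\gamma_ch_k$ if $j=k+1$.
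Hence both sides of (\ref{fac}) equal
$Q_n(d)\,Q_{n-1}(d)\,L_c(Q_n)\,L_c(Q_{n-1})$.
\end{proof}

\section{Dependence on $t$}

The moments of $W$, and hence all the quantities above, are smooth in
$t>0$. Since $W'=-zW$, they evolve by the ordinary Toda flow. Put
\begin{equation}\label{X-def}
\sigma_n:=t\frac{d}{dt}\ln\Delta_n,\qquad X_k:=2k+1+\bt-m-ta_k .
\end{equation}

\begin{lem}\label{toda}
For $n\ge1$,
\begin{equation}\label{sig}
\sigma_n=tp_n,\qquad \sigma_n'=p_n+tb_n,\qquad
\sigma_n''=b_n(X_n-X_{n-1}).
\end{equation}
In particular $t\sigma_n'-\sigma_n=t^2b_n$.
\end{lem}

\begin{proof}
We have $Q_k'=p_k'z^{k-1}+\cdots$. Differentiating $\av{Q_k^2}=h_k$ and
$\av{Q_nQ_{n-1}}=0$, and using (\ref{zmom}), we therefore get
$$
h_k'=-a_kh_k,\qquad p_n'=b_n.
$$
By (\ref{rec}), $(\ln\Delta_n)'=-\sum_{k<n}a_k=p_n$, which gives the first
two formulas. Since $b_n=h_n/h_{n-1}$, we also have
$\sigma_n''=2b_n+tb_n'=b_n(2+ta_{n-1}-ta_n)$, which is the third.
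\end{proof}

\section{The differential equation for $H_n$}

We now evaluate the integrals in Lemma \ref{factor}.

\begin{prop}\label{parts}
For $c\in\{0,1\}$, $k\ge0$ and $n\ge1$,
\begin{equation}\label{Lval}
L_c(Q_k^2)=-h_k(X_k+ct),\qquad L_c(Q_nQ_{n-1})=h_{n-1}(\sigma_n'+cn).
\end{equation}
Consequently
\begin{align}
b_nX_nX_{n-1}&=\sigma_n'(\sigma_n'-\bt),\label{q0}\\
b_n(X_n+t)(X_{n-1}+t)&=(\sigma_n'+n)(\sigma_n'+n-m).\label{q1}
\end{align}
\end{prop}

\begin{proof}
For both values of $c$,
$$
(z-c)\frac{\partial_zW}{W}=\bt-m-t(z-c)+\frac{\gamma_c}{z-(1-c)}.
$$
If $f$ is a polynomial, then $(z-c)fW$ vanishes at $1$ and at $\infty$, so
its $z$-derivative integrates to zero. That is,
\begin{equation}\label{ibp}
L_c(f)=t\av{(z-c)f}-\av{(z-c)\partial_zf}-(1+\bt-m)\av{f}.
\end{equation}
Note also that
$$
(z-c)\partial_zQ_k=kQ_k-(p_k+ck)z^{k-1}+\text{lower powers}.
$$
For $f=Q_k^2$ the three averages in (\ref{ibp}) are thus $(a_k-c)h_k$,
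$2kh_k$ and $h_k$. For $f=Q_nQ_{n-1}$ they are $b_nh_{n-1}$,
$-(p_n+cn)h_{n-1}$ and $0$. As $p_n+tb_n=\sigma_n'$, this proves
(\ref{Lval}). Inserting (\ref{Lval}) in (\ref{fac}) and dividing by
$h_{n-1}^2$ gives (\ref{q0}) for $c=0$ and (\ref{q1}) for $c=1$.
\end{proof}

The main result follows at once.

\begin{thm}[Chen and Dai]\label{thm-main}
For $n\ge1$, $\al>0$, $\bt>0$ and $t>0$, the function $H_n$ of
(\ref{H-def}) satisfies
\begin{equation}\label{main}
(tH_n'')^2=\left[n(n+\al+\bt)-H_n+(\al+t)H_n'\right]^2
+4H_n'(tH_n'-H_n)(\bt-H_n').
\end{equation}
\end{thm}

\begin{proof}
Take $m=2n+\al+\bt$, so that $\sigma_n=H_n$ by Lemma \ref{reverse}.
Subtracting (\ref{q0}) from (\ref{q1}) and using $t^2b_n=tH_n'-H_n$, we find
$$
tb_n(X_n+X_{n-1})=-\left[n(n+\al+\bt)-H_n+(\al+t)H_n'\right].
$$
By (\ref{sig}), $tb_n(X_n-X_{n-1})=tH_n''$. The square of the first of
these expressions minus the square of the second is
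$$
4\,(t^2b_n)(b_nX_nX_{n-1})=4(tH_n'-H_n)\,H_n'(H_n'-\bt),
$$
by (\ref{q0}). This is (\ref{main}).
\end{proof}

\begin{rem}
To put (\ref{main}) in the standard form of \cite{JM}, let $A$ and $B$ be
the right sides of (\ref{q0}) and (\ref{q1}), and let $K$ be the square
bracket in (\ref{main}). Then $tH_n'-H_n=K+B-A$, so the right side of
(\ref{main}) equals $(2A-K)^2-4AB$. In terms of
$\widetilde H_n:=H_n-n(n+\al+\bt)$, equation (\ref{main}) is therefore
$$
(t\widetilde H_n'')^2=\Big[\widetilde H_n-t\widetilde H_n'
+2(\widetilde H_n')^2+\widetilde H_n'\sum_{j=0}^3\nu_j\Big]^2
-4\prod_{j=0}^3(\widetilde H_n'+\nu_j),
$$
with $\nu_0=0$, $\nu_1=-(n+\al+\bt)$, $\nu_2=n$, $\nu_3=-\bt$, as in
\cite{cd}. The four linear factors are exactly those of (\ref{q0}) and
(\ref{q1}).
\end{rem}

\begin{rem}
The hypothesis $\al>0$ was not used. Moreover, $D_n(t)$ is positive and
jointly real analytic in $t>0$ and $\bt>-1$. Hence (\ref{main}) holds for
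all $t>0$, all real $\al$ and all $\bt>-1$.
\end{rem}

\section{$R_n$ and $P_V((2n+1+\al+\bt)^2/2,-\bt^2/2,\al,-1/2)$}

Let $n\ge0$ and $\al,\bt>0$, and let $P_n$ be the monic orthogonal
polynomial of degree $n$ for the weight (\ref{w-def}). The quantities
studied in \cite{cd} are
$$
R_n:=\frac{\bt\int_0^1P_n(x)^2w(x)(1-x)^{-1}dx}{\int_0^1P_n(x)^2w(x)\,dx},
\qquad S_n:=\frac{R_n}{2n+1+\al+\bt}.
$$
In this section we choose $m=2n+1+\al+\bt$, and we set $\sigma_0:=0$.

\begin{lem}\label{S-X}
We have $S_n=X_n/(X_n+t)$, and $S_n>1$.
\end{lem}

\begin{proof}
Let $F(z):=z^nP_n(1/z)$, a non-zero polynomial of degree at most $n$. For
$0\le j<n$, the substitution $x=1/z$ gives
$\av{Fz^j}=\int_0^1P_n\,x^{n-1-j}w\,dx=0$. So $F$ is a multiple of $Q_n$.
The same substitution and (\ref{Lval}) now give
$$
S_n=\frac{\bt\av{Q_n^2/(z-1)}}{m\av{Q_n^2/z}}
=\frac{L_0(Q_n^2)}{L_1(Q_n^2)}=\frac{X_n}{X_n+t}.
$$
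Since $L_1(Q_n^2)>0$, we have $X_n<X_n+t<0$, whence $S_n>1$.
\end{proof}

\begin{lem}
Put $S:=S_n$, $\xi:=\bt-2\sigma_n'$ and $\lambda:=2n+\bt-m=-1-\al$. Then
\begin{align}
tS'&=(1-S)^2\xi+\lambda S(1-S)-tS,\label{ric1}\\
2t\xi'&=\frac{\xi^2-\bt^2}{S}-S\left[(\xi-\lambda)^2-m^2\right].\label{ric2}
\end{align}
\end{lem}

\begin{proof}
Apply $L_0$ to $(z-1)Q_n^2=Q_{n+1}Q_n+(a_n-1)Q_n^2+b_nQ_nQ_{n-1}$. By
(\ref{Lval}),
$$
\bt=\sigma_{n+1}'-(a_n-1)X_n+\sigma_n'.
$$
Also $X_n=\lambda+1-ta_n=\lambda+1+\sigma_{n+1}-\sigma_n$, by (\ref{rec})
and (\ref{sig}). Hence $X_n'=\xi+(a_n-1)X_n$, that is,
$$
tX_n'-X_n=t\xi+\lambda X_n-X_n(X_n+t).
$$
Multiplying by $t/(X_n+t)^2$ and using Lemma \ref{S-X} gives (\ref{ric1}).

For $n\ge1$, the equations (\ref{sig}), (\ref{q0}) and (\ref{q1}) give
\begin{align*}
t\sigma_n''&=b_n\left[X_n(X_{n-1}+t)-X_{n-1}(X_n+t)\right]\\
&=S(\sigma_n'+n)(\sigma_n'+n-m)-\sigma_n'(\sigma_n'-\bt)/S.
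\end{align*}
The equality of the first and last members is trivial for $n=0$.
Multiplied by $-4$, it is (\ref{ric2}).
\end{proof}

\begin{thm}[Chen and Dai]
For $t>0$, the function $S=S_n$ satisfies the Painlev\'e V equation
\begin{align}
S''={}&\frac{3S-1}{2S(S-1)}(S')^2-\frac{S'}{t}
+\frac{(S-1)^2}{t^2}\left[\frac{(2n+1+\al+\bt)^2}{2}S-\frac{\bt^2}{2S}\right]
\nonumber\\
&+\frac{\al S}{t}-\frac{S(S+1)}{2(S-1)}.\label{pv}
\end{align}
\end{thm}

\begin{proof}
Put $T:=tS'/S$, $U:=\lambda+(1-S)\xi/S$ and
$E:=\frac12(S-1)^2(m^2-\bt^2/S^2)$. Then (\ref{ric1}) says
$$
T+t=(1-S)U.
$$
In (\ref{ric2}) divided by $S$ we factor
$(\xi/S)^2-(\xi-\lambda)^2=U\,(\xi/S+\xi-\lambda)$, and note that
$(1-S)(\xi/S+\xi-\lambda)=(1+S)U-2\lambda$. This gives
$$
\frac{(1-S)^2}{S}\,t\xi'=\tfrac12(T+t)\left[(1+S)U-2\lambda\right]+E.
$$
Differentiating $T=(1-S)U-t$, we obtain
\begin{align*}
tT'&=-STU+\frac{(1-S)^2}{S}\,t\xi'-(U-\lambda)T-t\\
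&=\tfrac12(1+S)U(t-T)-(\lambda+1)t+E\\
&=\frac{S+1}{2(S-1)}(T^2-t^2)+\al t+E.
\end{align*}
Since $tT'=t^2S''/S+T-T^2$, multiplication by $S/t^2$ yields (\ref{pv}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{abksw} T. Assiotis, T. Bothner, J. P. Keating, N. Simm and F. Wei,
Painlev\'e representations for joint moments of characteristic polynomials
from the orthogonal and unitary symplectic groups, arXiv:2610.29947.

\bibitem{bc} E. Basor and Y. Chen, Painlev\'e V and the distribution
function of a discontinuous linear statistic in the Laguerre unitary
ensembles, arXiv:0807.4758.

\bibitem{ccf} M. Chen, Y. Chen and E. Fan, Perturbed Hankel determinant,
correlation functions and Painlev\'e equations, arXiv:1507.05261.

\bibitem{cd} Y. Chen and D. Dai, Painlev\'e V and a Pollaczek-Jacobi type
orthogonal polynomials, J. Approx. Theory 162 (2010), 2149--2167.

\bibitem{cm} Y. Chen and M. R. McKay, Coulomb fluid, Painlev\'e
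transcendents, and the information theory of MIMO systems, IEEE Trans.
Inform. Theory 58 (2012), 4594--4634.

\bibitem{fw} P. J. Forrester and N. S. Witte, Application of the
$\tau$-function theory of Painlev\'e equations to random matrices: $P_V$,
$P_{III}$, the LUE, JUE and CUE, arXiv:math-ph/0201051.

\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of
linear ordinary differential equations with rational coefficients II,
Physica D 2 (1981), 407--448.

\bibitem{mag1} A. P. Magnus, Painlev\'e-type differential equations for the
recurrence coefficients of semi-classical orthogonal polynomials,
arXiv:math/9307218.

\bibitem{mag2} A. P. Magnus, Freud's equations for orthogonal polynomials
as discrete Painlev\'e equations, arXiv:math/9611218.

\bibitem{ml} X. Mu and S. Lyu, Hankel determinants for a deformed Laguerre
weight with multiple variables and generalized Painlev\'e V equation,
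arXiv:2410.22780.

\bibitem{ok} K. Okamoto, On the $\tau$-function of the Painlev\'e
equations, Physica D 2 (1981), 525--535.

\bibitem{s} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc.
Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
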